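\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
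\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}

\title{Congruence rigidity in all types and over all number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11E72, 20G30, 22E40}
\keywords{arithmetic groups, profinite rigidity, Galois cohomology, triality}

\begin{document}

\begin{abstract}
We classify all simply connected simple groups over number fields that can be recovered from their base change to the finite adeles. Baumann and Kammeyer treated this problem outside type \(D_4\) and over locally determined fields. We remove both restrictions and correct their classification at two points in the outer types. As a consequence, every number field carries infinitely many congruence rigid groups. The number of inner twins of a congruence rigid group is bounded independently of the field in inner types, but can be arbitrarily large in outer types.
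\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{\(k\)-group} we mean a simply connected, absolutely almost simple linear algebraic group \(\G\) over a field \(k\). This article decides, for every number field \(k\) and every \(k\)-group, whether the following property of Baumann and Kammeyer~\cite{BK} holds.

\begin{definition}
The group \(\G\) is \emph{congruence rigid} if it is globally isomorphic to each group, over any number field \(k'\), to which it is locally isomorphic.
\end{definition}

A \emph{global isomorphism} is an isomorphism of groups over a field isomorphism \(k' \cong k\). A \emph{local isomorphism} is one over an isomorphism \(\A^f_{k'} \cong \A^f_k\) of the finite adele rings as \(\A^f_\Q\)-algebras. The classification in~\cite{BK} has two standing hypotheses: the type of \(\G\) is not \(D_4\), and \(k\) is \emph{locally determined}, that is, determined by \(\A^f_k\). We need neither.

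\subsection{Motivation}
In higher rank, congruence rigidity governs whether the congruence completion of an arithmetic subgroup of \(\G\) determines its commensurability class among arithmetic groups. If one grants the congruence subgroup property and a strong form of Grothendieck rigidity, it implies that the profinite completion determines this class among all finitely generated residually finite groups~\cite[Theorems~2 and~4]{BK}. These implications hold in every type and over every number field, so they apply to the groups found here.

Both omitted situations contain new phenomena. Type \(D_4\) is already exceptional in Kammeyer's work on the profinite invariance of cocompactness~\cite{Kammeyer}. And a group of outer type can remember its field of definition even when the adele ring does not.

\subsection{Approach and methods}
The symmetry group \(\Sym \Delta\) of the Dynkin diagram of \(\G\) is a symmetric group on \(d \le 3\) letters. The Galois action on \(\Delta\) thus defines an \'etale \(k\)-algebra of degree \(d\), which we write as
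\[ L = k^e \times K \quad \text{with } K \text{ a field}. \]
We have \(K = k\) in inner types, \([K:k] = 2\) in types \({}^2A_n\), \({}^2D_n\), \({}^2E_6\), and \([K:k] = 3\) in types \({}^3D_4\), \({}^6D_4\). The only outer type with \(L \neq K\) is \({}^2D_4\).

Let \(\cA\) be the group of ring automorphisms of \(L\) that preserve \(k\), and let \(S = \Aut(L/k)\) be the kernel of \(\cA \to \Aut(k)\). In inner types, \(\cA = \Aut(k) \times \Sym \Delta\). In outer types, \(\cA\) consists of the automorphisms of \(K\) preserving \(k\), and \(S\) need not have a complement in \(\cA\).

If \(\G_1\) is the quasi-split inner form of \(\G\), then \(\cA\) acts on \(H^1(k, \Ad \G_1)\). We describe the groups locally isomorphic to \(\G\) as orbits on explicit finite sets (Theorem~\ref{thm:orbits}). This description is the same in all types. What remains is to find out when there is only one orbit.

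\subsection{Criteria}
Besides the real forms of \(\G\), three pieces of data enter the answer. An \emph{isomorphism of extensions} \(E/F \to E'/F'\) is a ring isomorphism \(E \to E'\) that maps \(F\) onto \(F'\). We write \(E_v = E \otimes_k k_v\).

\begin{enumerate}[label=(\Roman*)]
\item \emph{The extension \(K/k\).} Two extensions \(E/k\) and \(E'/k'\) are \emph{locally isomorphic} if \(E_v/k_v \cong E'_{v'}/k'_{v'}\) for some bijection \(v \mapsto v'\) of the finite places. We call \(K/k\) \emph{locally determined} if every extension of number fields locally isomorphic to it is isomorphic to it. For \(K = k\) this is the usual notion.

\item \emph{The distribution of the local forms.} Finite places \(v, v'\) of \(k\) are \emph{similar} if \(L_v/k_v \cong L_{v'}/k_{v'}\). Let \(t(v)\) be the isomorphism class of the pair \((k_v, \G_{k_v})\). Let \(\cP\) be the set of functions \(t \circ \pi\), where \(\pi\) is a permutation of the finite places that preserves each similarity class. It is finite because \(\G\) is quasi-split almost everywhere. We call \(\G\) \emph{homogeneous} if \(\cA\) is transitive on \(\cP\), and \emph{uniform} if \(\cP = \{t\}\). The stabilizer of \(t\) is denoted by \(\cA_t\).

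\item \emph{The inner twins.} Let \(\omega \in H^1(k, \Ad \G_1)\) be the class of \(\G\). As in~\cite{BK}, the group has an \emph{inner twin} at a finite place \(v\) if \(\omega_v\) is moved by \(S_v = \Aut(L_v/k_v)\). Let \(T\) be the set of these places, let \(r = |T|\), and let \(s\) be the number of finite places outside \(T\) at which \(\G\) is not quasi-split. The group \(\cA_t\) permutes \(T\). A \emph{transversal} is a choice of one place of \(K\) above each \(v \in T\).
\end{enumerate}

In type \({}^1A_{m-1}\), where \(\G = \SL_n(D)\), one has \(\omega_v = m \inv_v D \in \Z/m\), and \(v \in T\) means \(2\omega_v \neq 0\). In type \(D_4\), a place lies in \(T\) exactly if \(\G\) becomes a non-split inner form there.

\subsection{Illustration in type \texorpdfstring{\(D_4\)}{D4}}
Let \(k\) be totally imaginary and let \(\G\) have type \({}^1D_4\). Such a group is described by three quaternion algebras whose product is trivial in the Brauer group. At each \(v \in T\) exactly one of them splits, and this colors \(T\) with three colors. Triality over \(k_v\) changes the color of \(v\) without changing \(\G_{k_v}\). The only constraint is Hilbert reciprocity, which says that the three color classes have the same parity.

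For \(r = 2\) and \(r = 3\), the coloring is unique up to renaming the colors. For \(r = 4\) there are colorings of shapes \(4\) and \(2+2\), so rigidity fails. For \(r = 5\) it can return: there are ten colorings up to renaming, all of shape \(3+1+1\), and field automorphisms may permute them transitively. This happens for the five places above \(3\) in \(\Q(\zeta_5, \sqrt[5]{2})\).

\subsection{Results}
We use the symbols \(B_n\), \(C_n\), \(D_n\) for \(n \ge 3\), \(n \ge 2\), \(n \ge 4\), respectively. The main result is the following.

\begin{theorem} \label{thm:main}
Let \(k\) be any number field and let \(\G\) be any \(k\)-group. Then \(\G\) is congruence rigid if and only if \(K/k\) is locally determined, \(\G\) is homogeneous, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item \label{main:imaginary} Either \(k\) is totally imaginary, or \(\G\) has type \(A_{2n}\) and splits at all real places. Moreover, the condition in Table~\ref{table:twins} is met.
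\item \label{main:one} The field \(k\) has exactly one real place, and \(\G\) is uniform and occurs in Table~\ref{table:one-real}.
\item \label{main:two} The field \(k\) has exactly two real places, and an element of \(\cA\) interchanges them. The group \(\G\) is uniform, becomes \(\SL_m(\R)\) at one real place and \(\SL_{m/2}(\HH)\) at the other, and occurs in one of the first two rows of Table~\ref{table:one-real}.
\end{enumerate}
\end{theorem}

\begin{table}[htb]
\small \renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.28\textwidth}|p{0.64\textwidth}|}
\hline
Type & Condition \\ \hline\hline
\(A_1\), \(B_n\), \(C_n\), \(E_7\), \(E_8\), \(F_4\), \(G_2\) & None. \\ \hline
\({}^1A_2\), \({}^1E_6\) & \(r \le 3\); or \(r = 4\) and \(\cA_t\) is transitive on the three partitions of \(T\) into pairs; or \(r = 5\) and \(\cA_t\) is transitive on \(T\); or \(r = 7\) and \(\cA_t\) is transitive on the two-element subsets of \(T\). \\ \hline
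\({}^1A_3\), \({}^1D_{n \ge 5}\) & \(r \le 2\); or \(r = 4\), \(s\) is odd, and \(\cA_t\) is transitive on \(T\). \\ \hline
\({}^1A_{m-1}\), \(m \ge 5\) & For each \(U \subseteq T\) with \(2\sum_{v \in U} \omega_v = 0\), changing the signs of the \(\omega_v\) with \(v \in U\) gives an element of \(\cA_t\, \omega\). \\ \hline
\({}^1D_4\) & \(r \le 3\); or \(r = 5\) and \(\cA_t\) is transitive on the two-element subsets of \(T\). \\ \hline
\({}^2D_4\) & \(r \le 1\); or \(r = 2\), \(s\) is odd, and \(\cA_t\) is transitive on \(T\). \\ \hline
\({}^2A_n\), \({}^2D_{n \ge 5}\), \({}^2E_6\), \({}^3D_4\), \({}^6D_4\) & \(\cA_t\) is transitive on the \(d^r\) transversals. \\ \hline
\end{tabular}
\medskip
\caption{The condition on inner twins in case~\ref{main:imaginary}.}
\label{table:twins}
\end{table}

\begin{table}[htb]
\small \renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Type & Real form & Finite places \\ \hline\hline
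\({}^1A_{m-1}\), \(m \ge 2\) even & \(\SL_m(\R)\), \(\SL_{m/2}(\HH)\) & \(4\sum_{U} \omega_v \neq 0\) if \(\emptyset \neq U \subsetneq T\) \\
\({}^2A_{m-1}\), \(m \equiv 2 \bmod 4\) & \(\SL_m(\R)\), \(\SL_{m/2}(\HH)\) & \(r \le 1\) \\
\({}^2A_3\) & \(\SU(3,1)\) & \(r \le 1\) \\
\(C_n\) & \(\Sp_{2n}(\R)\) & no condition \\
\({}^1D_5\) & \(\Spin(7,3)\) & \(r = 0\) \\
\({}^1D_{2n}\), \(n \ge 2\) & \(\Spin^*(4n)\) & \(r = 1\) \\
\({}^2D_4\) & \(\Spin^*(8)\) & \(r = 0\) and \(s\) odd \\
\({}^2D_{2n}\), \(n \ge 3\) & \(\Spin^*(4n)\) & \(r = 0\) \\
\({}^2D_{2n+1}\) & \(\Spin^*(4n+2)\) & \(r \le 1\) \\ \hline
\end{tabular}
\medskip
\caption{The groups in case~\ref{main:one}. Recall that \(\Spin^*(8) \cong \Spin(6,2)\).}
\label{table:one-real}
\end{table}

The condition on \(K/k\) is a finite problem (Remark~\ref{rem:finite}), and it is automatic if \(k/\Q\) is Galois (Theorem~\ref{thm:fields}). In outer types it does not force \(k\) to be locally determined.

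\begin{theorem} \label{thm:every-field}
Every number field carries infinitely many congruence rigid groups of type \({}^2A_{2n}\), for each \(n \ge 1\), no two of which are globally isomorphic. Over a totally imaginary field, the same holds in every outer type, including \({}^2D_4\), \({}^3D_4\), and \({}^6D_4\).
\end{theorem}

In inner types, \cite[Theorem~11]{BK} bounds \(r\) by a quantity that grows with \(\log [k:\Q]\). The field turns out to be irrelevant.

\begin{theorem} \label{thm:inner-bound}
Let \(\G\) be congruence rigid of inner type. In type \({}^1A_{m-1}\) with \(m \ge 3\), we have \(r \le 3m' - 2\), where \(m' = m/\gcd(m,2)\). In types \({}^1D_4\), \({}^1D_{n \ge 5}\), and \({}^1E_6\), we have \(r \le 5\), \(r \le 4\), and \(r \le 7\), respectively. The last three bounds are attained, and so is the first for \(m = 3, 4\).
\end{theorem}

Outer types behave differently.

\begin{theorem} \label{thm:outer-twins}
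For each of the types \({}^2A_n\), \({}^2D_{n \ge 5}\), \({}^2E_6\), \({}^3D_4\) and each even \(r \ge 2\), there is a congruence rigid group of that type with inner twins at exactly \(r\) places. On the other hand, a congruence rigid group of any outer type has inner twins at no more than twelve places not dividing \(d\).
\end{theorem}

We have not tried to optimize the number twelve.

\subsection{Relation to previous work}
Split groups, including those of type \(D_4\), were treated by Kammeyer and Spitler~\cite{KS}. The separation of the problem into a question on fields, one on real forms, and one on Poitou--Tate duality is taken from~\cite{BK}. Outside type \(D_4\) and for locally determined \(k\), Theorem~\ref{thm:main} is a more explicit form of the classification given there, except at two points where the statements disagree.

First, \cite[Theorem~12]{BK} asserts that two inner twins rule out congruence rigidity in outer types. The argument lets \(S\) and a subgroup of \(\Aut(k)\) act separately, whereas the group that acts is the possibly non-split extension \(\cA\). Example~\ref{ex:two-twins} is a counterexample over \(\Q(\sqrt{2})\).

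Second, in types \({}^2A_{4n+3}\) and \({}^2D_{2n+1}\), the local Poitou--Tate map vanishes at a real place that splits in \(K\), while it is the identity in~\cite[Table~2]{BK}. As a result, some groups listed as rigid in~\cite[Theorems~7 and~8]{BK} are not; see Example~\ref{ex:forms}. For these reasons our proofs do not rely on the results of~\cite{BK}.

Several of the tools have a history of their own. Inner forms were transferred between locally isomorphic fields by Linowitz, McReynolds, and Miller~\cite{LMM}. Changing the signs of local invariants is a technique of Prasad and Rapinchuk~\cite{PrR}. Uniformity goes back to~\cite{BMRS}, and for \(d = 1\) homogeneity is the weak uniformity of~\cite{BK}. Forms of type \(D_4\) over number fields were studied by Allison~\cite{Allison}, and local triality is used in~\cite{Kammeyer} to construct particular locally isomorphic pairs. The way we recover a field from an induced representation follows~\cite{CdSLMS}.

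\subsection{Outline}
Section~\ref{sec:cohomology} sets up the local invariants and their reciprocity law. Section~\ref{sec:orbits} turns congruence rigidity into a transitivity statement. Section~\ref{sec:fields} deals with the extension \(K/k\), and Section~\ref{sec:real} with the real forms. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:imaginary} and~\ref{sec:real-places}, and Theorems~\ref{thm:inner-bound} and~\ref{thm:outer-twins} in Section~\ref{sec:twins}. Section~\ref{sec:special} contains special cases, the proof of Theorem~\ref{thm:every-field}, and the two counterexamples.

\section{Galois cohomology of marked groups} \label{sec:cohomology}

In this section, we recall the classification of inner forms in a way that keeps track of field isomorphisms.

Fix \(\Delta\) and an orbit of \(d\) vertices under \(\Sym \Delta\). Let \(F\) be a field of characteristic zero. For an \(F\)-group \(\mathbf{H}\) of type \(\Delta\), the \(*\)-action on these vertices defines an \'etale \(F\)-algebra \(L(\mathbf{H})\) of degree \(d\). Given any such algebra \(L\), a \emph{marking} of \(\mathbf{H}\) is an \(F\)-isomorphism \(L(\mathbf{H}) \cong L\). There is a marked pinned quasi-split group \(\G_1\), unique up to unique isomorphism, and the automorphisms that preserve a marking are the inner ones. The set of isomorphism classes of marked groups is therefore
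\[ \cH(L/F) = H^1(F, \Ad \G_1). \]
We write \(\G^x\) for the group underlying a class \(x\). An isomorphism of extensions \(\psi \colon L/F \to L'/F'\) induces a bijection \(\psi_* \colon \cH(L/F) \to \cH(L'/F')\) by transport of structure. An isomorphism of groups induces one of their \'etale algebras, so
\begin{equation} \label{eq:semilinear}
(F, \G^x) \cong (F', \G^y) \iff y = \psi_* x \text{ for some } \psi \colon L/F \to L'/F'.
\end{equation}

Let \(Z\) be the center of \(\G_1\) and let \(\Lambda\) be the Pontryagin dual of its character group. The Galois group acts on \(\Lambda\) through \(\Sym \Delta\), and the possibilities are as follows.
\begin{itemize}
\item If \(d = 1\), then \(|\Lambda| \le 2\).
\item In types \(A_{m-1}\) with \(m \ge 3\), \(D_{2n+1}\) with \(m = 4\), and \(E_6\) with \(m = 3\), we have \(\Lambda = \Z/m\), and the symmetry acts by \(-1\).
\item In type \(D_{2n}\), we have \(\Lambda = (\Z/2)^2\). The symmetry swaps the factors if \(n \ge 3\), and \(\Sym \Delta\) acts as \(\GL_2(\mathbb{F}_2)\) if \(n = 2\).
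\end{itemize}
In type \(D_n\), let \(z \in \Lambda\) be the nonzero element annihilating the central character of the vector representation. For \({}^2D_4\), this refers to the eight-dimensional representation whose vertex is Galois invariant.

Let \(\Lambda_F\) be the group of Galois coinvariants of \(\Lambda\). It is dual to the group of \(F\)-rational characters of \(Z\). It equals \(\Lambda\) in inner types, \(\Lambda/2\Lambda\) in type \({}^2A_n\), \(\Lambda/\langle z \rangle\) in type \({}^2D_n\), and \(0\) in types \({}^2E_6\), \({}^3D_4\), \({}^6D_4\). In particular, \(|\Lambda_F| \le 2\) in all outer types. In the outer types other than \({}^2D_4\), the projection \(\Lambda \to \Lambda_F\) is invariant under \(\Sym \Delta\).

Let \(\delta \colon \cH(L/F) \to H^2(F, Z)\) be the boundary map. For a local field \(F\), define
\[ \kappa \colon \cH(L/F) \to \Lambda_F, \qquad \kappa(x)(\chi) = \inv_F (\chi_* \delta x). \]
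Isomorphisms of local fields preserve the invariant map of the Brauer group, so \(\kappa\) commutes with every \(\psi_*\). If \(F\) is \(p\)-adic, then \(\delta\) is bijective by Kneser's theorem~\cite[Theorem~6.20 and Corollary]{PR}. By local Tate duality, \(\kappa\) is then bijective as well, and we treat it as an identification.

Now let \(k\) be a number field. Put \(\cH_v = \cH(L_v/k_v)\), and let \(c_v \colon \cH_v \to \Lambda_k\) be \(\kappa\) followed by the projection \(\Lambda_{k_v} \to \Lambda_k\). The following reciprocity law is well known; see~\cite[Proposition~2.6]{Kottwitz}.

\begin{theorem} \label{thm:reciprocity}
Localization identifies \(\cH(L/k)\) with the set of families \((x_v) \in \prod_v \cH_v\), trivial at almost all places, such that \(\sum_v c_v(x_v) = 0\).
\end{theorem}

\begin{proof}
Injectivity is the Hasse principle for adjoint groups~\cite[Theorem~6.22]{PR}, applied to all inner twists of \(\Ad \G_1\). By Poitou--Tate duality~\cite[Theorem~17.13]{Harari}, the sequence
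\[ H^2(k, Z) \to \textstyle\bigoplus_v H^2(k_v, Z) \to \Lambda_k \]
is exact, so the condition is necessary. Suppose it holds. Since \(\delta\) is surjective over \(k\) by~\cite[Theorem~6.20]{PR}, there is \(y \in \cH(L/k)\) with \(\delta y_v = \delta x_v\) for all \(v\). After twisting by \(y\), each \(x_v\) comes from \(H^1(k_v, \G^y)\). This set is trivial for finite \(v\), and \(H^1(k, \G^y)\) maps onto \(\prod_{w \mid \infty} H^1(k_w, \G^y)\) by~\cite[Theorems~6.4 and~6.6]{PR}. Hence \((x_v)\) comes from a global class.
\end{proof}

\begin{lemma} \label{lem:twins}
Let \(v\) be finite and let \(x \in \cH_v\). The orbit of \(x\) under all automorphisms of the extension \(L_v/k_v\) equals \(S_v x\). It is a single point unless \(L_v \cong k_v^d\) and \(x \in \Lambda\) is moved by \(\Sym \Delta\). In that case it is in bijection with the \(d\) factors of \(L_v\), compatibly with isomorphisms of extensions.
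\end{lemma}

\begin{proof}
If \(L_v\) is not split, then \(|\cH_v| \le 2\), and all automorphisms fix the base point. An automorphism of \(k_v^d/k_v\) is a permutation of the factors composed with a diagonal field automorphism. The latter acts trivially on \(\Delta\), hence on \(\cH_v = \Lambda\). Finally, each nontrivial orbit of \(\Sym \Delta\) on \(\Lambda\) is equivariantly isomorphic to the chosen set of \(d\) vertices. We fix one such bijection for each orbit.
\end{proof}

\section{Local isomorphisms acting on Galois cohomology} \label{sec:orbits}

In this section, we describe all groups locally isomorphic to \(\G\). We write \(\Gamma_F\) for the absolute Galois group of \(F\).

Note first that a \(k\)-group \(\G\) and a \(k'\)-group \(\mathbf{H}\) are locally isomorphic if and only if \((k_v, \G_{k_v}) \cong (k'_{v'}, \mathbf{H}_{k'_{v'}})\) for a bijection \(v \mapsto v'\) of the finite places. Indeed, an adelic isomorphism decomposes into such a family. Conversely, at almost all places both groups have semisimple integral models. These are quasi-split by Lang's theorem and Hensel's lemma, so they are determined by \(L(\G_{k_v})\) and \(L(\mathbf{H}_{k'_{v'}})\). The isomorphisms can thus be chosen integral almost everywhere, and they assemble to an adelic one.

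\begin{lemma} \label{lem:chebotarev}
Let \(E/k\) and \(E'/k'\) be locally isomorphic \'etale extensions. Then the \(\Gamma_\Q\)-sets \(\Hom(E, \overline{\Q})\) and \(\Hom(E', \overline{\Q})\) have the same permutation character, and so do \(\Hom(k, \overline{\Q})\) and \(\Hom(k', \overline{\Q})\). Moreover, there is a bijection of the infinite places with \(E_w/k_w \cong E'_{w'}/k'_{w'}\).
\end{lemma}

\begin{proof}
The four actions factor through one finite Galois group. By Chebotarev's theorem, each of its elements \(g\) is a Frobenius element at an unramified prime. The hypothesis at this prime says that the restriction map \(\Hom(E, \overline{\Q}) \to \Hom(k, \overline{\Q})\) and its primed analogue are isomorphic as maps of \(\langle g \rangle\)-sets. Counting fixed points gives the first claim. Taking for \(g\) a complex conjugation gives the second.
\end{proof}

\begin{proposition} \label{prop:transfer}
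Let \(L'/k'\) be locally isomorphic to \(L/k\). Then \(L' = k'^{\,e} \times K'\) for a field extension \(K'/k'\) locally isomorphic to \(K/k\). Let \(v \mapsto v'\) be any bijection of all places with \(L_v/k_v \cong L'_{v'}/k'_{v'}\). Then there is a bijection \(x \mapsto x'\) from \(\cH(L/k)\) to \(\cH(L'/k')\) such that \((k_v, \G^x_{k_v}) \cong (k'_{v'}, \G^{x'}_{k'_{v'}})\) for all \(x\) and \(v\).
\end{proposition}

\begin{proof}
The number of field factors of an \'etale algebra is the multiplicity of the trivial character in its permutation character. So \(L'\) has \(e+1\) factors, and since \(d \le 3\), it has the stated shape. \'Etale algebras decompose uniquely into fields, so we may cancel \(k_v^e\) and obtain isomorphisms \(K_v/k_v \to K'_{v'}/k'_{v'}\). We extend them to \(\psi_v \colon L_v \to L'_{v'}\) by using their restriction to \(k_v\) on each of the first \(e\) factors.

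We claim that there is an isomorphism \(\iota \colon \Lambda_k \to \Lambda_{k'}\), independent of \(v\), with \(c_{v'} \circ (\psi_v)_* = \iota \circ c_v\). After passing to algebraic closures, \(\psi_v\) gives an isomorphism of the two Dynkin diagrams, and this describes the effect of \((\psi_v)_*\) on \(\kappa\). If \(K = k\), the isomorphism of diagrams is given by the numbering of the factors and does not depend on \(v\). If \([K:k] = 3\), then \(\Lambda_k\) and \(\Lambda_{k'}\) vanish. If \([K:k] = 2\), the isomorphism sends the two vertices belonging to \(K\) to those belonging to \(K'\). It thus intertwines the transpositions through which \(\Gamma_k\) and \(\Gamma_{k'}\) act, and descends to an isomorphism \(\Lambda_k \to \Lambda_{k'}\). These groups have order at most two, so there is only one such isomorphism. This proves the claim.

The maps \((\psi_v)_*\) preserve base points. By Theorem~\ref{thm:reciprocity}, their product restricts to the required bijection.
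\end{proof}

Give \(\G\) its tautological marking, with class \(\omega \in \cH(L/k)\). For \(x \in \cH(L/k)\), let \(t_x\) be the function attached to \(\G^x\) in the same way as \(t\) is attached to \(\G\). Put
\[ X = \{ x \colon \G^x \text{ is locally isomorphic to } \G \}, \qquad Y = \{ x \colon t_x = t \}. \]
By~\eqref{eq:semilinear} and Lemma~\ref{lem:twins}, the condition \(t_x = t\) means \(x_v \in S_v \omega_v\) for all finite \(v\). So Theorem~\ref{thm:reciprocity} gives
\begin{equation} \label{eq:Y}
Y = \Big\{ x \in \prod_{v \in T} S_v \omega_v \times \prod_{w \text{ real}} \cH_w \ \colon \ \sum_v c_v(x_v) = \sum_v c_v(\omega_v) \Big\},
\end{equation}
where both sums run over \(T\) and the real places.

\begin{theorem} \label{thm:orbits}
\begin{enumerate}[label=(\roman*)]
\item \label{orb:fibers} The map \(x \mapsto t_x\) is an \(\cA\)-equivariant surjection \(X \to \cP\). Each fiber has \(|Y|\) elements and contains a class whose group is isomorphic to \(\G\) at every real place.
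\item \label{orb:genus} The global isomorphism classes of groups locally isomorphic to \(\G\) correspond bijectively to \(\bigsqcup X'/\cA'\). Here the union runs over the isomorphism classes of extensions \(K'/k'\) locally isomorphic to \(K/k\), the group \(\cA'\) is the automorphism group of the extension \((k'^{\,e} \times K')/k'\), and \(X'\) is an \(\cA'\)-set with \(|\cP| \cdot |Y|\) elements.
\item \label{orb:criterion} The group \(\G\) is congruence rigid if and only if \(K/k\) is locally determined and \(\cA\) is transitive on \(X\). The last condition holds if and only if \(\G\) is homogeneous and \(\cA_t\) is transitive on \(Y\).
\end{enumerate}
\end{theorem}

\begin{proof}
We have \(x \in X\) if and only if \(t_x = t \circ \pi\) for a permutation \(\pi\) of the finite places. Such a \(\pi\) preserves similarity classes by~\eqref{eq:semilinear}. So \(X = \{x \colon t_x \in \cP\}\), and equivariance is clear. Given \(\pi\), apply Proposition~\ref{prop:transfer} with \(L' = L\), with \(v' = \pi^{-1}(v)\) for finite \(v\), and with \(w' = w\) for infinite \(w\). The resulting bijection maps \(Y\) onto the fiber over \(t \circ \pi\) and does not change the real forms. This proves~\ref{orb:fibers}.

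If \(\mathbf{H}\) is a \(k'\)-group locally isomorphic to \(\G\), then \(L' = L(\mathbf{H})\) is locally isomorphic to \(L\), so it has the form \(k'^{\,e} \times K'\) as in Proposition~\ref{prop:transfer}. The isomorphism class of \(K'/k'\) is a global invariant of \(\mathbf{H}\). Conversely, for any such \(K'/k'\), let \(X' \subseteq \cH(L'/k')\) consist of the classes of groups locally isomorphic to \(\G\). Lemma~\ref{lem:chebotarev} and Proposition~\ref{prop:transfer} give a bijection \(X \to X'\). By~\eqref{eq:semilinear}, the \(\cA'\)-orbits on \(X'\) are the global isomorphism classes. This proves~\ref{orb:genus}. Part~\ref{orb:criterion} follows because every \(X'\) is nonempty.
\end{proof}

\section{Quadratic and cubic extensions} \label{sec:fields}

In this section, we give two sufficient conditions for \(K/k\) to be locally determined. The first extends a theorem of~\cite[Section~5]{BK} to cubic extensions. The second adapts an argument for Dirichlet characters from~\cite[Theorem~10.1]{CdSLMS}; see also~\cite{Solomatin} for quadratic characters and for the role of Clifford theory.

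\begin{theorem} \label{thm:fields}
An extension \(K/k\) of degree at most three is locally determined in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item \label{fields:galois} The field \(k\) is Galois over \(\Q\).
\item \label{fields:generic} We have \(K \neq k\), and there is a prime \(p\), completely split in \(k\), such that \(K_v\) is a field for one place \(v \mid p\) and is split for all the others.
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(K'/k'\) be locally isomorphic to \(K/k\), with all fields inside \(\overline{\Q}\). By Lemma~\ref{lem:chebotarev}, the fields \(k\) and \(k'\) have the same degree and the same Galois closure \(N\). This settles~\ref{fields:galois} for \(K = k\), so let \(K \neq k\).

The rational permutation representation of \(\Gamma_k\) on \(\Hom_k(K, \overline{\Q})\) is \(1 \oplus \rho\). The representation \(\rho\) is irreducible over \(\Q\), and its kernel determines \(K\) up to \(k\)-isomorphism. Define \(\rho'\) in the same way. Lemma~\ref{lem:chebotarev} gives an isomorphism of \(\Gamma_\Q\)-modules
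\[ \bigoplus_{g \in \Gamma_\Q/\Gamma_k} g\rho = \Ind_{\Gamma_k}^{\Gamma_\Q} \rho \ \cong \ \Ind_{\Gamma_{k'}}^{\Gamma_\Q} \rho' = \bigoplus_{g \in \Gamma_\Q/\Gamma_{k'}} g\rho', \]
in which each summand is stable under \(\Gamma_N\).

In case~\ref{fields:galois}, we have \(k = N = k'\) and all summands are irreducible. So \(\rho' \cong g\rho\) for some \(g\). Hence \(K'\) is \(k\)-isomorphic to \(gK\), and \(K'/k' \cong K/k\).

In case~\ref{fields:generic}, a decomposition group at \(p\) lies in \(\Gamma_N\). It acts irreducibly and nontrivially on one summand \(g\rho\), and trivially on all the others. This summand is thus an irreducible \(\Gamma_N\)-module not isomorphic to any other summand. Since \(\Gamma_\Q\) normalizes \(\Gamma_N\) and permutes the summands transitively, the same is true of each summand. The extension \(K'/k'\) inherits hypothesis~\ref{fields:generic}, so this also applies to the \(g\rho'\). The displayed isomorphism must therefore match the summands. After conjugating \(K'/k'\), it maps \(\rho\) onto \(\rho'\). The stabilizers of these subspaces are \(\Gamma_k\) and \(\Gamma_{k'}\). Hence \(k = k'\) and \(\rho \cong \rho'\).
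\end{proof}

\begin{remark} \label{rem:finite}
By Lemma~\ref{lem:chebotarev}, any \(K'/k'\) locally isomorphic to \(K/k\) embeds into the Galois closure of \(K\) over \(\Q\). This leaves finitely many candidates. A candidate is locally isomorphic to \(K/k\) if and only if the two restriction maps in the proof of that lemma are isomorphic over each decomposition group. The groups to be tested are the cyclic subgroups of the finite Galois group and the decomposition groups of the ramified primes.
\end{remark}

\section{Real Galois cohomology} \label{sec:real}

In this section, we find the real forms that a congruence rigid group can have, and we bound the number of real places.

For \(F = \R\), the value \(\kappa(x)(\chi)\) is the invariant of a Tits algebra~\cite{Tits71}. It is \(0\) or \(1/2\) according to whether an irreducible representation with Galois invariant highest weight and central character \(\chi\) is real or quaternionic. The classical list of these representations~\cite{Tits67} gives Table~\ref{table:kappa}. In types \(E_6\), \(E_8\), \(F_4\), \(G_2\), the map \(\kappa\) is zero, and each inner class contains at least two real forms.

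\begin{table}[htb]
\small \renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Type over \(\R\) & Real form & \(\kappa\) \\ \hline\hline
\({}^1A_{m-1}\) & \(\SL_m(\R)\) & \(0\) \\
 & \(\SL_{m/2}(\HH)\) & \(m/2\) \\ \hline
\({}^2A_{m-1}\) & \(\SU(p,q)\), \(m\) odd & \(0\) \\
 & \(\SU(p,q)\), \(m\) even & \((p-q)/2 \bmod 2\) \\ \hline
\(B_n\) & \(\Spin(p,q)\) & \(0\) if \(p - q \equiv \pm 1 \bmod 8\), else \(1\) \\ \hline
\(C_n\) & \(\Sp_{2n}(\R)\) & \(0\) \\
 & \(\Sp(p,q)\) & \(1\) \\ \hline
\({}^1D_n\) & \(\Spin(p,q)\), \(p - q \equiv 0 \bmod 4\) & \(\frac{p-q}{4}\, z\) \\
 & \(\Spin^*(2n)\), \(n\) even & both elements outside \(\langle z \rangle\) \\ \hline
\({}^2D_n\) & \(\Spin(p,q)\), \(p - q \equiv 2 \bmod 4\) & \(0\) \\
 & \(\Spin^*(2n)\), \(n\) odd & \(1\) \\ \hline
\(E_7\) & \(E_{7(7)}\), \(E_{7(-25)}\) & \(0\) \\
 & \(E_{7(-5)}\), \(E_{7(-133)}\) & \(1\) \\ \hline
\end{tabular}
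\medskip
\caption{Invariants of real forms.}
\label{table:kappa}
\end{table}

The classes belonging to one real form are its markings modulo its automorphisms. The groups of type \(A_{n \ge 2}\) have an outer automorphism over \(\R\), given by the inverse transpose or inverse conjugate transpose. For \(\Spin(p,q)\) of type \(D_n\), a reflection gives one. For \(\Spin^*(2n)\) with \(n\) odd, the quaternion \(j\) is an improper similitude of the skew-hermitian form \(\langle i, \ldots, i \rangle\) and gives one as well. So outside type \(D_4\), every form in Table~\ref{table:kappa} yields a single class, except that \(\Spin^*(4n)\) yields two classes, which \(\kappa\) separates. In type \(D_4\), the form \(\Spin^*(8) \cong \Spin(6,2)\) yields three classes, one for each nonzero element of \(\Lambda\).

Let \(w\) be a real place of \(k\). We call \(x \in \cH_w\) \emph{isolated} if all classes in the fiber of \(c_w\) through \(x\) have isomorphic underlying groups. This notion depends on the global type, because \(c_w\) does.

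\begin{proposition} \label{prop:isolated}
In type \(A_{2n}\), a class is isolated if and only if it is split. In the other types, \(x\) is isolated if and only if the type of \(\G\) and the real form of \(x\) occur together in Table~\ref{table:one-real}, and in addition \(c_w(x) \neq 0\) in type \({}^2D_4\).

An isolated class has \(c_w(x) = 0\) if and only if it is split. It is alone in its fiber, except in the types \({}^2D_{2n}\) with \(n \ge 2\), where the fiber consists of two classes interchanged by \(S\).
\end{proposition}

\begin{proof}
If \(\G\) has inner type, then \(c_w = \kappa\). In type \(B_n\) with \(n \ge 3\), the difference \(p - q\) takes the values \(1, 3, 5, 7\), so no class is isolated. In type \({}^1D_n\), it takes the values \(0\) and \(8\). For \(n \ge 6\) it also takes the values \(4\) and \(12\), while for \(n = 4, 5\) only \(4\) occurs in that residue class modulo \(8\). The other inner types are read off directly.

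In types \({}^2A_{2n}\), \({}^2E_6\), \({}^3D_4\), \({}^6D_4\), we have \(\Lambda_k = 0\). The only inner class with a single real form is that of \(\SL_{2n+1}(\R)\).

Consider type \({}^2A_{m-1}\) with \(m \ge 4\) even. If \(w\) splits in \(K\), then \(c_w\) is \(\kappa\) followed by the reduction \(\Z/m \to \Z/2\). It separates \(0\) from \(m/2\) exactly if \(m \equiv 2 \bmod 4\). If \(w\) does not split, then \(c_w = \kappa\), and \(|p-q|/2\) runs through \(0, \ldots, m/2\). A value is alone in its parity class only for \(\SU(3,1)\).

In type \({}^2D_n\), the projection to \(\Lambda_k\) kills \(z\). Thus \(c_w^{-1}(0)\) contains at least two different groups \(\Spin(p,q)\), whether or not \(w\) splits in \(K\). The fiber \(c_w^{-1}(1)\) is empty or consists of the classes in the rows \(\Spin^*(2n)\) of Table~\ref{table:kappa}. There is one of these for odd \(n\), and there are two, interchanged by \(S\), for even \(n\).
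\end{proof}

\begin{proposition} \label{prop:real-places}
Suppose that \(\cA\) is transitive on \(X\). Then \(\omega_w\) is isolated for every real place \(w\). If the type is not \(A_{2n}\), then \(k\) has at most two real places. If there are two, the type is in one of the first two rows of Table~\ref{table:one-real}, and the real forms are \(\SL_m(\R)\) and \(\SL_{m/2}(\HH)\).
\end{proposition}

\begin{proof}
All elements of \(X\) have the same multiset of real forms. By~\eqref{eq:Y}, we may replace one \(\omega_w\) by any class with the same value of \(c_w\) without leaving \(X\). Hence \(\omega_w\) is isolated.

Now exclude type \(A_{2n}\) and let \(w_1, w_2\) be distinct real places. Put \(\lambda_i = c_{w_i}(\omega_{w_i})\), so that \(2\lambda_i = 0\). Suppose both \(\lambda_i\) are nonzero. Then there is a class at \(w_2\) with invariant \(\lambda_1 + \lambda_2\): either \(\Lambda_k\) is cyclic and this sum is zero, or the type is \({}^1D_{2n}\) and \(c_{w_2}\) is surjective. Use this class at \(w_2\) and the quasi-split class at \(w_1\). We obtain an element of \(Y\) that is quasi-split at more real places than \(\omega\), a contradiction.

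Suppose both \(\lambda_i\) are zero. By Proposition~\ref{prop:isolated}, the group is split at both places and has type \(C_n\) or a type in the first two rows of Table~\ref{table:one-real}. Both maps \(c_{w_i}\) then attain the element of order two of the cyclic group \(\Lambda_k\). Using such classes at \(w_1\) and \(w_2\) gives an element of \(Y\) that is quasi-split at fewer real places, again a contradiction.

So \(c_w(\omega_w)\) is zero for at most one real place and nonzero for at most one. Only the first two rows of Table~\ref{table:one-real} contain isolated classes of both kinds.
\end{proof}

\section{Congruence rigidity without real obstructions} \label{sec:imaginary}

In this section, we treat case~\ref{main:imaginary} of Theorem~\ref{thm:main}. Its hypothesis makes \(\cH_w\) a single point at every infinite place, so only the places in \(T\) occur in~\eqref{eq:Y}.

\begin{theorem} \label{thm:imaginary}
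Suppose that \(k\) is totally imaginary, or that \(\G\) has type \(A_{2n}\) and splits at all real places. Then \(\cA_t\) is transitive on \(Y\) if and only if the condition in Table~\ref{table:twins} holds.
\end{theorem}

\begin{proof}
Note that \(S \le \cA_t\). If \(d = 1\), then \(T\) is empty and \(Y\) is a point. In the other inner types, \(Y\) is a set of functions \(T \to \Lambda\). The factor \(\Aut(k)\) of \(\cA\) permutes the arguments, and \(S = \Sym \Delta\) acts on the values.

\emph{Type \({}^1A_{m-1}\).} Changing signs on \(U \subseteq T\) changes the sum by \(-2\sum_{v \in U} \omega_v\). So the fourth row of the table restates~\eqref{eq:Y}.

\emph{Types \({}^1A_2\) and \({}^1E_6\).} Here \(s = 0\). Encode \(x\) by \(U = \{v \in T \colon x_v = -1\}\). Then \(Y\) consists of the subsets with \(|U| \equiv -r \bmod 3\), and \(S\) acts by taking complements. In particular \(r \neq 1\). The unordered pair \(\{|U|, r - |U|\}\) is constant on orbits. For \(r = 6\) and \(r \ge 8\), at least three sizes occur, so transitivity fails. For \(r = 0, 2, 3\), the set \(Y/S\) is a point. For \(r = 4, 5, 7\), it is the set of partitions of \(T\) into pairs, the set \(T\), and the set of two-element subsets of \(T\), respectively.

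\emph{Types \({}^1A_3\) and \({}^1D_{n \ge 5}\).} Put \(z = 2\) in type \(A_3\). The symmetry fixes \(0\) and \(z\) and swaps the other two elements \(\lambda\) and \(\lambda + z\) of \(\Lambda\). Encode \(x\) by \(U = \{v \in T \colon x_v = \lambda + z\}\). Reciprocity reads
\[ r\lambda + (|U| + s) z = 0. \]
So \(r\) is even and \(Y\) consists of the subsets of one parity. Again \(S\) acts by taking complements. For \(r \le 2\), the set \(Y/S\) is a point. For \(r \ge 6\), at least three sizes occur. For \(r = 4\), we have \(|U| \equiv s \bmod 2\). If \(s\) is even, the sizes are \(0, 2, 4\), and transitivity fails. If \(s\) is odd, then \(Y/S \cong T\).

\emph{Type \({}^1D_4\).} Here \(s = 0\), and \(Y\) consists of the functions \(T \to \Lambda \setminus \{0\}\) with sum zero. The sum is zero exactly if the three values are taken with multiplicities of equal parity. In particular \(r \neq 1\). The unordered triple of multiplicities is constant on orbits. For even \(r \ge 4\), both \((r,0,0)\) and \((r-2,2,0)\) occur. For odd \(r \ge 7\), both \((r-2,1,1)\) and \((r-4,3,1)\) occur. For \(r = 0, 2, 3\), the set \(Y/S\) is a point. For \(r = 5\), the only triple is \((3,1,1)\), and recording the two places with a value of multiplicity one identifies \(Y/S\) with the set of two-element subsets of \(T\).

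\emph{Type \({}^2D_4\).} For \(v \in T\), the orbit \(S_v \omega_v\) has three elements. The map \(c_v\) sends \(z\) to \(0\), and it sends the other two, which \(S\) interchanges, to \(1\). Each of the \(s\) further places contributes \(1\) to the sum. So \(x \mapsto \{v \in T \colon c_v(x_v) = 1\}\) is an equivariant surjection from \(Y\) onto the subsets \(U \subseteq T\) with \(|U| \equiv s \bmod 2\). The fiber over \(U\) has \(2^{|U|}\) elements. Transitivity requires that only one size occurs. This means \(r \le 1\), or \(r = 2\) and \(s\) odd. In these cases \(|U| \le 1\), so each fiber is one \(S\)-orbit. Hence \(Y/S\) is a point if \(r \le 1\), and \(Y/S \cong T\) if \(r = 2\).

\emph{The other outer types.} The projection \(\Lambda \to \Lambda_k\) is invariant under \(\Sym \Delta\), so \(c_v\) is constant on \(S_v \omega_v\) and the equation in~\eqref{eq:Y} always holds. Since \(L = K\), Lemma~\ref{lem:twins} identifies \(Y\) equivariantly with the set of transversals.
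\end{proof}

\section{Congruence rigidity with real places} \label{sec:real-places}

In this section, we treat the two remaining cases and finish the proof of Theorem~\ref{thm:main}. We use that \(\Aut(k)\) acts freely on the real embeddings of \(k\). The stabilizer of a real place in \(\cA\) is therefore \(S\), which acts trivially on \(\cP\).

\begin{theorem} \label{thm:one-place}
Let \(k\) have exactly one real place \(w\), and let the type of \(\G\) be different from \(A_{2n}\). Then \(\cA\) is transitive on \(X\) if and only if \(\G\) is uniform and occurs in Table~\ref{table:one-real}.
\end{theorem}

\begin{proof}
We have \(\cA = S\). So transitivity means that \(\G\) is uniform and \(Y = S\omega\). By Proposition~\ref{prop:real-places}, transitivity implies that \(\omega_w\) is isolated. Occurrence in Table~\ref{table:one-real} implies this too; in type \({}^2D_4\), note that \(r = 0\) and \(s\) odd force \(c_w(\omega_w) = 1\). We may thus assume that \(\omega_w\) is isolated, and we compute \(Y\) from~\eqref{eq:Y} and Proposition~\ref{prop:isolated}.

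In type \({}^1A_{m-1}\), the map \(c_w\) is a bijection onto \(\{0, m/2\}\). A change of signs on \(U \subseteq T\) can be compensated at \(w\) exactly if \(4\sum_{v \in U} \omega_v = 0\), and then in only one way. The orbit \(S\omega\) corresponds to \(U = \emptyset\) and \(U = T\). This gives the first row. In type \(C_n\), the set \(Y\) is a point.

In the outer types other than \({}^2D_4\), the set \(Y\) is the product of the set of transversals with the fiber of \(c_w\) through \(\omega_w\). It has \(2^{r+1}\) elements in type \({}^2D_{2n}\), and \(2^r\) elements otherwise. The group \(S\) has order two and acts freely unless \(Y\) is a point. So the condition is \(r = 0\) in type \({}^2D_{2n}\), and \(r \le 1\) otherwise.

In type \({}^1D_5\), we have \(c_w(\omega_w) = z\). If \(r = 0\), then \(Y\) is a point. If \(r \ge 1\), adding \(z\) at one place of \(T\) and taking the split class at \(w\) gives an element of \(Y\) outside \(S\omega\).

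In type \({}^1D_{2n}\) with \(n \ge 3\), we have \(c_w(\omega_w) \notin \langle z \rangle\), so \(r\) is odd. Each of the \(2^r\) choices on \(T\) has its sum outside \(\langle z \rangle\) and is completed by exactly one real class. As \(S\) acts freely, \(Y = S\omega\) means \(r = 1\).

In type \({}^1D_4\), we have \(c_w(\omega_w) \neq 0\), so \(r \ge 1\). If \(r \ge 2\), then \(0\) is a sum of \(r\) nonzero elements of \(\Lambda\), and \(Y\) contains a class that splits at \(w\). If \(r = 1\), then \(Y\) has three elements, and \(S\) permutes them transitively.

In type \({}^2D_4\), we have \(c_w(\omega_w) = 1\). If there is a place \(v \in T\), then \(c_v\) takes both values on \(S_v \omega_v\), and again \(Y\) contains a class that splits at \(w\). If \(r = 0\), then \(s\) is odd by reciprocity, and \(Y\) is the fiber \(c_w^{-1}(1)\), which is one \(S\)-orbit.
\end{proof}

\begin{theorem} \label{thm:two-places}
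Let \(k\) have exactly two real places, and let the type of \(\G\) be different from \(A_{2n}\). Then \(\cA\) is transitive on \(X\) if and only if condition~\ref{main:two} of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:real-places}, we may assume that the type is in one of the first two rows of Table~\ref{table:one-real}, and that \(\G\) is \(\SL_m(\R)\) at \(w_1\) and \(\SL_{m/2}(\HH)\) at \(w_2\). Each \(c_{w_i}\) is then a bijection onto the subgroup of order two of \(\Lambda_k\). Write \(Y = Y_1 \sqcup Y_2\), where \(Y_1\) consists of the classes that split at \(w_1\). Changing both real coordinates is a bijection \(Y_1 \to Y_2\). The set \(Y_1\) is given by~\eqref{eq:Y} with \(w_2\) as the only real place. So the computation in the previous proof shows that \(Y_1 = S\omega\) if and only if the condition on finite places in Table~\ref{table:one-real} holds.

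Suppose \(\cA\) is transitive on \(X\). If \(a\omega\) splits at \(w_1\), then \(a\) fixes \(w_1\), so \(a \in S\). This gives \(Y_1 = S\omega\). Together with Theorem~\ref{thm:orbits}\ref{orb:fibers}, it also shows that \(\G\) is uniform. An element of \(\cA\) that moves \(\omega\) into \(Y_2\) interchanges \(w_1\) and \(w_2\).

Conversely, suppose \(\G\) is uniform, \(Y_1 = S\omega\), and \(a \in \cA\) interchanges the real places. Then \(X = Y\). No element of \(Y_1\) splits at \(w_2\), so \(aY_1 \subseteq Y_2\), and equality holds by counting. Hence \(X = \cA\omega\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Theorem~\ref{thm:orbits}\ref{orb:criterion}. By Propositions~\ref{prop:isolated} and~\ref{prop:real-places}, the group \(\cA\) can be transitive on \(X\) only under the hypotheses of Theorem~\ref{thm:imaginary}, \ref{thm:one-place}, or~\ref{thm:two-places}. These theorems give conditions~\ref{main:imaginary}, \ref{main:one}, and~\ref{main:two}, respectively.
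\end{proof}

\section{The number of inner twins} \label{sec:twins}

In this section, we prove Theorems~\ref{thm:inner-bound} and~\ref{thm:outer-twins}.

\begin{proof}[Proof of Theorem~\ref{thm:inner-bound}]
The bounds in types \(D_n\) and \(E_6\) are contained in Tables~\ref{table:twins} and~\ref{table:one-real}. Let \(\G\) have type \({}^1A_{m-1}\). From each pair \(\{\lambda, -\lambda\} \subset \Z/m\) with \(2\lambda \neq 0\), choose an element that occurs among the \(\omega_v\) at least as often as the other, and call it \emph{positive}. Write \(T = T^+ \sqcup T^-\) according to the sign of \(\omega_v\), so that \(|T^+| \ge |T^-|\).

Call \(U \subseteq T\) \emph{admissible} if \(\sum_{v \in U} 2\omega_v = 0\). Changing signs on an admissible set gives an element of \(Y \subseteq \cA\omega\), which therefore has \(|T^+|\) or \(|T^-|\) positive coordinates. The elements \(2\omega_v\) lie in a group of order \(m'\). By the pigeonhole principle for partial sums, any \(m'\) places of \(T\) contain a nonempty admissible set.

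Such a set inside \(T^-\) would produce more than \(|T^+|\) positive coordinates. So \(|T^-| \le m' - 1\). If \(|T^+| - |T^-| > m'\), an admissible set \(U \subseteq T^+\) with \(1 \le |U| \le m'\) would produce a number of positive coordinates strictly between \(|T^-|\) and \(|T^+|\). So \(|T^+| - |T^-| \le m'\), and \(r \le 3m' - 2\).

For sharpness, we prescribe local invariants by Theorem~\ref{thm:reciprocity}, taking \(\omega_v = 0\) at all places not mentioned. The fields below are totally imaginary and Galois, and the groups are uniform.

For \(q = 5\) and \(q = 7\), the Galois group of \(\Q(\zeta_q, \sqrt[q]{2})\) is the affine group of \(\mathbb{F}_q\). The prime \(3\) is a primitive root modulo \(q\), so its decomposition group is a point stabilizer. Hence there are \(q\) places above \(3\), and they are permuted doubly transitively. For \(q = 5\), invariants with multiplicities \((3,1,1)\) at these places give a rigid group of type \({}^1D_4\). For \(q = 7\), the invariant \(1\) at five places and \(-1\) at two gives rigid groups of types \({}^1A_2\) and \({}^1E_6\).

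For types \({}^1A_3\) and \({}^1D_{n \ge 5}\), take \(k = \Q(\zeta_5)\). Use the invariants \(\lambda, \lambda, \lambda, \lambda + z\) at the four places above \(11\), and \(z\) at the only place above \(2\). Then \(r = 4\), \(s = 1\), and \(\cA_t\) is transitive on \(T\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer-twins}]
We begin with the examples. Here \(d\) is \(2\) or \(3\).

\emph{The fields.} Choose a prime \(q\) that splits completely in \(\Q(\zeta_r, \sqrt[r]{d})\), and let \(F_1\) be the subfield of degree \(r\) of \(\Q(\zeta_q)\). Then \(d\) splits completely in \(F_1\). Let \(F = F_1(\zeta)\), where \(\zeta\) is a root of unity whose order is a large power of \(d\). The field \(F\) is totally imaginary and Galois over \(\Q\). It has exactly \(r\) places \(\mathfrak{p}_1, \ldots, \mathfrak{p}_r\) above \(d\), each with completion \(\Q_d(\zeta)\). We may assume that \(F_{\mathfrak{p}_i}^\times/(F_{\mathfrak{p}_i}^\times)^d\) has dimension at least \(r\) over \(\mathbb{F}_d\).

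Choose distinct primes \(q_1, \ldots, q_r \neq d\) that split completely in \(F\), and places \(\mathfrak{q}_i \mid q_i\). By weak approximation, there are \(a_1, \ldots, a_r \in F^\times\) with the following properties.
\begin{enumerate}[label=(\alph*)]
\item At \(\mathfrak{p}_i\), the element \(a_i\) is a \(d\)-th power, and the \(a_j\) with \(j \neq i\) are independent modulo \(d\)-th powers.
\item The element \(a_i\) has valuation \(1\) at \(\mathfrak{q}_i\) and valuation \(0\) at all other places above \(q_1 \cdots q_r\).
\end{enumerate}
Let \(W \le F^\times/(F^\times)^d\) be spanned by the \(a_i\). By~(b), it has dimension \(r\), and the sum of the subspaces \(gW\) for \(g \in \Gal(F/\Q)\) is direct. Put \(K = F(\sqrt[d]{a_1}, \ldots, \sqrt[d]{a_r})\), so that \(\Gal(K/F) = \mu_d^r\). Let \(k\) be the fixed field of the diagonal subgroup \(\mu_d\).

By~(a), the decomposition group at \(\mathfrak{p}_i\) is the kernel of the \(i\)-th projection \(\mu_d^r \to \mu_d\). This is a complement of the diagonal. So \(k\) has a single place \(v_i\) above \(\mathfrak{p}_i\), this place splits in \(K\), and \(\mu_d^r\) acts on the places above \(v_i\) through the \(i\)-th projection. Hence \(\mu_d^r \le \cA\) is transitive on the transversals of \(\{v_1, \ldots, v_r\}\).

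\emph{The extension \(K/k\) is locally determined.} Let \(K'/k'\) be locally isomorphic to it. By Lemma~\ref{lem:chebotarev}, the permutation character of \(k'\) vanishes outside the normal subgroup \(\Gamma_F\), so \(F \subseteq k'\). Moreover, \(K'\) lies in the Galois closure of \(K\), which is abelian of exponent \(d\) over \(F\). So \(k' \subset K'\) are Kummer extensions of \(F\), belonging to subspaces \(W_0' \subset W'\) of \(F^\times/(F^\times)^d\). Let \(W_0 \subset W\) belong to \(k\).

The restriction of the permutation character of \(K\) to \(\Gamma_F\) is the sum, over all \(g \in \Gal(F/\Q)\), of the Kummer characters of the elements of \(gW\). The same holds for the other three fields. Comparing characters gives
\[ W' \subseteq \bigcup_g gW, \qquad W_0' \subseteq \bigcup_g gW_0. \]
A subspace contained in a union of independent subspaces lies in one of them. After conjugating \(K'/k'\), we thus have \(W' \subseteq W\), and then \(W_0' \subseteq W \cap \bigcup_g gW_0 = W_0\). Comparing degrees gives \(K' = K\) and \(k' = k\).

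\emph{The groups.} Fix an orbit of size \(d\) in \(\Lambda\). Choose each \(\omega_{v_i}\) in this orbit, and let \(\omega_v\) be trivial elsewhere. The \(c_{v_i}(\omega_{v_i})\) are all equal, \(|\Lambda_k| \le 2\), and \(r\) is even. So Theorem~\ref{thm:reciprocity} provides a group with these invariants and \(T = \{v_1, \ldots, v_r\}\). It is uniform because \(T\) consists of all places of \(k\) above \(d\). It is congruence rigid by Theorem~\ref{thm:main}.

\emph{The upper bound.} Let \(\G\) be congruence rigid of outer type. Let \(T_0\) be the set of places in \(T\) not dividing \(d\), and let \(r_0 = |T_0|\). By Theorem~\ref{thm:main}, either \(r \le 2\), or \(\cA_t \le \Aut(K)\) is transitive on the transversals. Assume the latter, and assume \(r_0 \ge 1\). The number of transversals is a power of \(d\), so a Sylow \(d\)-subgroup \(P \le \cA_t\) is transitive as well. Let \(\overline{P}\) be the permutation group that \(P\) induces on the \(d r_0\) places of \(K\) above \(T_0\). Then \(|\overline{P}| \ge d^{r_0}\).

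Let \(d^a \le r_0 < d^{a+1}\). The orbits of \(\overline{P}\) and the orders of its elements are powers of \(d\) not exceeding \(d r_0\), so they are at most \(d^{a+1}\). The stabilizer in \(P\) of a place above \(T_0\) is a decomposition group of \(K/K^P\). Its order is prime to the residue characteristic, so the place is tamely ramified and the group is metacyclic. Its image in \(\overline{P}\) therefore has order at most \(d^{2(a+1)}\). Hence \(|\overline{P}| \le d^{3(a+1)}\), and
\[ d^a \le r_0 \le 3(a+1). \]
This forces \(a \le 3\) and \(r_0 \le 12\).
\end{proof}

\section{Special cases} \label{sec:special}

This last section spells out Theorem~\ref{thm:main} for quasi-split groups and for groups over \(\Q\), and ends with examples.

\begin{corollary} \label{cor:quasi-split}
A quasi-split \(k\)-group is congruence rigid if and only if \(K/k\) is locally determined and one of the following holds.
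\begin{enumerate}[label=(\roman*)]
\item The field \(k\) is totally imaginary.
\item The type is \(A_{2n}\), and all real places split in \(K\).
\item The type is \({}^1A_{2n+1}\) with \(n \ge 0\), \({}^2A_{4n+1}\), or \(C_n\), the field \(k\) has exactly one real place, and this place splits in \(K\).
\end{enumerate}
\end{corollary}

\begin{proof}
A quasi-split group is uniform and has \(r = s = 0\). The only quasi-split real forms in Table~\ref{table:one-real} are \(\SL_m(\R)\) and \(\Sp_{2n}(\R)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every-field}]
Let \(p_1, p_2, \ldots\) be distinct primes that split completely in \(k\). For each \(i\), choose an extension \(K_i/k\) of the required kind that satisfies Theorem~\ref{thm:fields}\ref{fields:generic} at \(p_i\), and in which all real places and all places above \(p_1, \ldots, p_{i-1}\) split completely. Quadratic extensions of this sort exist by weak approximation. So do non-Galois cubic ones, if we also prescribe factors of degrees one and two at a further place. Cyclic cubic ones exist by the Grunwald--Wang theorem~\cite[Theorem~9.2.8]{NSW}. The extensions \(K_i/k\) are locally determined and pairwise non-isomorphic. By Corollary~\ref{cor:quasi-split}, the associated quasi-split groups are congruence rigid.
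\end{proof}

The theorem applies, for instance, to \(\Q(\sqrt[8]{7})\), which is not locally determined~\cite{Komatsu}.

\begin{corollary}
A \(\Q\)-group is congruence rigid if and only if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item It occurs in Table~\ref{table:one-real}.
\item It has type \({}^1A_{2n}\), and \(\sum_{v \in U} \omega_v \neq 0\) whenever \(\emptyset \neq U \subsetneq T\).
\item It has type \({}^2A_{2n}\), the field \(K\) is real, and \(r \le 1\).
\end{enumerate}
In particular, no trialitarian \(\Q\)-group is congruence rigid.
\end{corollary}

\begin{proof}
Every \(\Q\)-group is uniform, \(K/\Q\) is locally determined by Theorem~\ref{thm:fields}, and \(\cA = S\). In type \(A_{2n}\), the stated conditions say that the group splits over \(\R\) and that \(Y = S\omega\).
\end{proof}

\begin{example}
Field automorphisms also produce rigid groups in the outer types \({}^2D_4\) and \({}^6D_4\).

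Let \(k = \Q(i)\) and \(K = \Q(\zeta_8)\). There is a group of type \({}^2D_4\) that fails to be quasi-split exactly at the place above \(2\) and at the two places above \(17\). It is uniform, it has \(r = 2\) and \(s = 1\), and \(\cA\) interchanges the two places above \(17\). So it is congruence rigid.

Let \(k = \Q(\zeta_7)\) and \(K = k(\theta)\) with \(\theta^3 = \theta + 1\). This extension is not Galois because \(\sqrt{-23} \notin k\). The prime \(3\) is inert in \(k\) and in \(\Q(\theta)\), and the place \(v \mid 3\) of \(k\) splits completely in \(K\). The subgroup \(\Gal(K/\Q(\theta)) \le \cA\) is transitive on the three places above \(v\). So the group of type \({}^6D_4\) that fails to be quasi-split exactly at \(v\) is congruence rigid, although \(r = 1\) and \(S\) is trivial.
\end{example}

\begin{example} \label{ex:two-twins}
Let \(k = \Q(\sqrt{2})\) and \(K = \Q(\zeta_{16}) \cap \R\). Then \(\cA = \Gal(K/\Q) = \langle a \rangle\) is cyclic of order four, and \(S = \langle a^2 \rangle\). The prime \(17\) splits completely in \(K\), with places \(u_i = a^i u_0\) for \(i \in \Z/4\). Let \(\G\) be a group of type \({}^2A_2\) attached to \(K/k\) that fails to be quasi-split exactly at the two places above \(17\). It exists because \(\Lambda_k = 0\). It is uniform, splits at both real places, and has \(r = 2\). The four transversals \(\{u_i, u_{i+1}\}\) form one orbit of \(\cA\). So \(\G\) is congruence rigid, contrary to~\cite[Theorem~12]{BK}.

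In classical terms, \(\G = \SU(D, \tau)\) for a cubic division algebra \(D\) over \(K\) with invariants \(\frac13, \frac13, -\frac13, -\frac13\) at \(u_0, \ldots, u_3\). The four choices of signs compatible with a unitary involution belong to the four Galois conjugates of \(D\).
\end{example}

\begin{example} \label{ex:forms}
Consider the rational quadratic forms
\[ f_1 = \langle 1, -1, 1, -1, 1, -2 \rangle, \qquad f_2 = \langle 1, 1, 1, 1, 1, -2 \rangle. \]
They are isometric over \(\Q_p\) for odd \(p\), since \(\langle 1,1,1,1 \rangle\) is hyperbolic there. Over \(\Q_2\) they are similar: they have the same even dimension and the same nontrivial discriminant \(2\), and scaling by \(b\) multiplies the Hasse invariant by \((b, 2)\). So \(\Spin(f_1)\) and \(\Spin(f_2)\) are locally isomorphic. Their signatures are \((3,3)\) and \((5,1)\), so they are not globally isomorphic.

The group \(\Spin(f_1)\) is quasi-split of type \({}^2A_3\) and splits over \(\R\), so this contradicts~\cite[Theorem~7(ii)]{BK}. Adding two hyperbolic planes gives locally isomorphic groups of type \({}^2D_5\) without inner twins, with real forms \(\Spin(5,5)\) and \(\Spin(7,3)\). Hence \(\Spin(7,3)\) has to be removed from~\cite[Theorem~8(x)]{BK}, in agreement with Table~\ref{table:one-real}.
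\end{example}

\end{document}
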